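\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}
\gdef\theoremauxnum{1}
\newtheorem*{theoremaux}{Theorem \theoremauxnum}
\newenvironment{theoremff}[1]{\def\theoremauxnum{\ref{#1}}\begin{theoremaux}}{\end{theoremaux}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Pa}{\Phi^{\mathrm{aff}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
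\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title[Models of Stably Pointed Varieties]{Models of Stably Pointed Varieties and of Generically Stable Groups in ACVF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed non-trivially valued field. We construct a fully faithful functor to schemes over $\OO_K$ from the stably pointed varieties that are affine over an Abelian variety, and show that no such functor exists for the projective line.

We deduce that every connected generically stable $\infty$-definable subgroup of an arbitrary algebraic group is the group of $\OO$-points of a canonical group scheme. This scheme is an inverse limit of smooth group schemes, and it is smooth exactly when the subgroup is definable.
\end{abstract}

\maketitle

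\section{Introduction}
Generically stable groups are basic building blocks for the groups definable in algebraically closed valued fields. Hrushovski and Rideau-Kikuchi proved that the generically stable subgroups of \emph{affine} algebraic groups come from group schemes over the valuation ring \cite[Theorem 6.11]{HRK}.

Halevi \cite{Hal} placed their construction in a functorial setting. Let $K\models\mathrm{ACVF}$. A \emph{stably pointed variety} is a variety $V$ over $K$ together with a Zariski dense generically stable $K$-definable type $p$ on $V$. For affine $V$ he sets
\[\Pa(V,p)=\Spec K[V]^p,\qquad K[V]^p=\{f\in K[V]:p\vdash\val(f(x))\geq 0\}.\]
He proves that $\Pa$ is a fully faithful functor to schemes over $\OO_K$ with residually dominant morphisms, that it commutes with products, and that its values satisfy a maximum modulus principle. The published paper also treated non-affine varieties by gluing. That step was withdrawn in \cite{Cor}, which left the case of non-affine groups open.

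The closest later work is \cite{Hal2}. There, a connected generically stable subgroup of an algebraic group $G$ is shown to come from a smooth group scheme \emph{provided} that $K[U]^p$ is finitely generated for some affine open $U\subseteq G$. The subgroups of elliptic curves are determined in residue characteristic other than $2,3$, and it is asked whether the proviso is needed. In a different direction, Kaib and Werner \cite{KW} construct N\'eron models, in general not quasi-compact, of Abelian varieties over $\OO_K$. We do not use their results.

In this paper we settle the non-affine case, with no assumption on the characteristics or on the rank of $K$.

Section \ref{S:prelim} collects the facts we need. In Section \ref{S:models} we define a \emph{model} of $(V,p)$ to be a separated scheme over $\OO_K$ with generic fibre $V$ which is covered by finitely many schemes $\Pa(U,p)$. We show that the proviso of \cite{Hal2} holds for all definable subgroups.

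Section \ref{S:functor} concerns the varieties that admit an affine morphism to an Abelian variety. They include all affine varieties, all connected algebraic groups, and all smooth curves except $\mathbb{P}^1$.

\begin{theoremff}{T:functor}
On the stably pointed varieties that admit an affine morphism to an Abelian variety, there is a fully faithful functor $\Phi$ to schemes over $\OO_K$ with residually dominant morphisms. It commutes with products, and $\Phi(V,p)$ is a model of $(V,p)$. In particular it has the maximum modulus principle with respect to $p$.
\end{theoremff}

For affine $V$ one recovers $\Pa(V,p)$ by taking global sections. Some restriction on $V$ is necessary, since $(\mathbb{P}^1,p_\OO)$ has no functorial model at all (Proposition \ref{P:P1}). We also answer two questions negatively. The functor $\Pa$ does not preserve open immersions (Example \ref{E:open}), a point raised in \cite{Cor}. And $\Pa(V,p)$ need not be of finite type when $p$ is strongly stably dominated, even for curves (Proposition \ref{P:notft}). This was \cite[Question 4.4.8]{Hal}.

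Section \ref{S:groups} contains our main result.

\begin{theoremff}{T:group}
Let $G$ be a connected algebraic group over $K$, and $H$ a Zariski dense connected generically stable $\infty$-definable subgroup with generic type $p$. Then $\cG=\Phi(G,p)$ is a group scheme with $\cG_K=G$ and $\cG(\OO)=H$. Moreover:
\begin{enumerate}
\item for every separated group scheme $\cG'$ over $\OO_K$, each homomorphism $G\to\cG'_K$ sending $H$ into $\cG'(\OO)$ extends uniquely to $\cG\to\cG'$;
\item $H$ is definable if and only if $\cG$ is of finite type, if and only if $\cG$ is smooth.
\end{enumerate}
\end{theoremff}

Smooth group schemes also account for the subgroups that are not definable.

\begin{theoremff}{T:limit}
In the same setting, $H$ is a directed intersection of definable connected generically stable subgroups of $G$, and $\cG$ is the inverse limit of their smooth models.
\end{theoremff}

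For definable $H$ we then remove the connectedness assumption and determine when $\cG$ descends to a henselian defectless subfield. We do not treat $\infty$-definable groups with infinitely many components, and we do not claim that the domain of $\Phi$ is the largest possible one.

\section{Preliminaries}\label{S:prelim}
We use the conventions of \cite{Hal} and the numbering of its corrected arXiv version. The monster model is $\KK$, with valuation ring $\OO$ and residue field $k$. The maximal ideal of $\OO_K$ is $\m$. The generic type of $\OO$ is $p_\OO$. Types are global, and types and subgroups are defined over $K$ unless we say otherwise. Algebraic groups are smooth.

If $\cV$ is separated over $\OO_K$, we regard $\cV(\OO)$ as a subset of $\cV_K(\KK)$. The \emph{centre} of a type concentrated on $\cV(\OO)$ is the point of the special fibre to which its realizations reduce. Two morphisms from a flat $\OO_K$-scheme to a separated one are equal if they agree on the generic fibre. We use this without comment.

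\subsection{Stably Pointed Varieties}
Let $(V,p)$ be stably pointed. Evaluation at $p$ gives a valuation $\val_p$ on $\KK(V)$. Its restriction to $K(V)$ has value group $\Gamma_K$, and we write $\OO_p\subseteq K(V)$ for the valuation ring. By quantifier elimination, $\OO_p$ determines $p$. The type $p$ is \emph{strongly stably dominated} if the residue field of $\OO_p$ has transcendence degree $\dim V$ over $k_K$ \cite[Proposition 8.1.2]{HL}. A morphism $(V,p)\to(V',p')$ is a morphism of varieties $f$ with $f_*p=p'$.

\begin{fact}\cite[4.2.3, 4.2.15, 4.2.18, 4.3.8]{Hal}\label{F:aff}
Let $(U,p)$ be affine and $R=K[U]^p$.
\begin{enumerate}
\item Every non-zero $f\in K[U]$ is a constant multiple of a function of value $0$. If $\val_p(f)=0$ then $R_f=K[D(f)]^p$.
\item $R$ is a free $\OO_K$-module, and $R\otimes\OO_L=L[U]^p$ for all models $L\supseteq K$. So for any basis $(e_l)$ of $R$ and $c_l\in\KK$,
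\[\textstyle\val_p\left(\sum c_le_l\right)=\min_l\val(c_l).\]
\item $\Pa$ commutes with products.
\item $\Pa(U,p)$ has the maximum modulus principle: $\val(f(h))\geq\val_p(f)$ for all $f\in\KK[U]$ and all $\OO$-points $h$.
\end{enumerate}
\end{fact}

For freeness, the proof of \cite[Proposition 4.2.15]{Hal} shows that the elements of $R$ of degree at most $d$ form a free module of finite rank. The successive quotients are torsion-free and finitely generated, hence free.

\subsection{Generically Stable Groups}
Let $H$ be a connected generically stable $\infty$-definable subgroup of an algebraic group $G$. Its unique generic type $p$ is invariant under inversion and under left and right translation by $H$. We have $H=\{g\in G:gp=p\}$, and every element of $H$ is $ab^{-1}$ with $a,b\models p|K$. See \cite[Section 3]{HRK}.

\begin{fact}\cite[Lemmas 2.13, 2.14]{HHS}\label{F:HHS}
The generic types of a definable generically stable group are strongly stably dominated. A connected generically stable subgroup of an algebraic group is definable if its generic type is strongly stably dominated.
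\end{fact}

So if $H\leq G$ is definable and generically stable, its connected component $H^0$ is definable and of finite index.

\begin{fact}\cite[Corollary 6.19]{HRK}\label{F:abelian}
Every Abelian variety has a definable homomorphism to a group definable in $\Gamma$ whose kernel is generically stable.
\end{fact}

\section{Models over $\OO_K$}\label{S:models}

\subsection{Charts}
\begin{definition}
A \emph{chart} of $(V,p)$ is a scheme $\Pa(U,p)$, with $U\subseteq V$ non-empty, open and affine. A \emph{model} of $(V,p)$ is a separated $\OO_K$-scheme $\cV$ with $\cV_K=V$ which is a finite union of open subschemes that are charts.
\end{definition}

By Fact \ref{F:aff}, models are flat, are preserved by products and by base change to larger models of ACVF, and have the maximum modulus principle in the sense of \cite[Definition 4.3.1]{Hal}. The integrality of the fibres of a chart was noted in \cite{Hal2}.

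\begin{lemma}\label{L:model}
Let $\cV$ be a model of $(V,p)$.
\begin{enumerate}
\item All fibres of $\cV$ are geometrically integral. The local ring at the generic point $\xi$ of the special fibre is $\OO_p$.
\item Let $\cW\ni\xi$ be open. Then $\cW$ is dense in every fibre. Every non-empty affine open subset of $V$ has a principal open subset whose chart is open in $\cW$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Spec R$ be a chart and $\mathfrak{q}$ a prime of $\OO_K$. By Fact \ref{F:aff}(1), $\mathfrak{q}R=R\cap\mathfrak{q}\OO_p$, this ideal is prime, and $R_{\m R}=\OO_p$. So $\Spec\OO_p\to\Spec R$ meets every fibre in its generic point. By separatedness, all charts of $\cV$ give the same morphism $\Spec\OO_p\to\cV$. Hence the fibres of $\cV$ are integral, and their generic points specialize to $\xi$. The residue fields of the primes of $\OO_K$ are algebraically closed, so the fibres are geometrically integral.

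By Fact \ref{F:aff}(1), $\cW$ contains an open chart $\Pa(U_1,p)$. Any non-empty affine open $U$ has a non-empty principal open subset which is also principal in $U_1$. Its chart is open in $\Pa(U_1,p)$.
\end{proof}

\subsection{Smooth Models}
\begin{lemma}\label{L:free}
Let $\cX=\Spec B$ be flat and finitely presented over $\OO_K$, with integral fibres. Then $\cX=\Pa(\cX_K,p)$ for a strongly stably dominated type $p$.
\end{lemma}
\begin{proof}
A flat finitely presented algebra with geometrically integral fibres is a projective module \cite[I.3.3.1]{RG}. So $B$ has an $\OO_K$-basis $(e_l)$. Since $B\otimes k$ is a domain, $\sum c_le_l\mapsto\min\val(c_l)$ is a valuation on $B\otimes\KK$. It gives a $K$-definable type $p$, orthogonal to $\Gamma$, with $B=K[\cX_K]^p$. The residue field of $\OO_p$ is the function field of the special fibre, which has dimension $\dim\cX_K$ \cite[Tag 0B2J]{Stacks}.
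\end{proof}

The converse holds locally. The first part of the proof is the inertial generation of Abhyankar valuations, due to Knaf and Kuhlmann \cite{KK}.

\begin{proposition}\label{P:smoothchart}
If $(V,p)$ is stably pointed and $p$ is strongly stably dominated, then $(V,p)$ has a smooth chart.
\end{proposition}
\begin{proof}
Put $F=K(V)$ and $n=\dim V$. The residue field $k_F$ of $\OO_p$ is finitely generated of transcendence degree $n$ over $k_K$. Lift a separating transcendence basis to $x_1,\dots,x_n\in\OO_p$. On $E=K(x_1,\dots,x_n)$ the valuation is the Gauss valuation, which is defectless by the generalized stability theorem \cite[Theorem 1.1]{Kuh}. The fields $E$ and $F$ have the same value group. So the local degree of $F/E$ at $\val_p$ is $[k_F:k_E]$.

Let $S$ be the integral closure of $\OO_E$ in $F$. Choose $y\in S$ whose residue at $\val_p$ is a non-zero generator of $k_F/k_E$, and which lies in all the other maximal ideals of $S$. Its characteristic polynomial $P\in\OO_E[T]$ reduces to $\mu(T)T^m$, where $\mu$ is the separable minimal polynomial of $\res(y)$. Thus $\val_p(P'(y))=0$. In particular $y$ is a simple root of $P$, and $F=E(y)$. The ring $\OO_E[y,1/P'(y)]$ is \'etale over $\OO_E$, hence normal. It therefore contains $S$, and $\OO_p$ is one of its localizations.

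Now $\OO_E$ is the local ring of $\mathbb{A}^n_{\OO_K}$ at the generic point of the special fibre. Spreading out, we get a smooth integral affine $\OO_K$-scheme $\cX$ whose local ring at a generic point $\xi$ of the special fibre is $\OO_p$. By Hensel's lemma some section meets the component of $\xi$. The union of the connected components of the fibres that meet this section is open \cite[15.6.5]{EGA}. Replace $\cX$ by an affine neighbourhood of $\xi$ in this union. Its fibres are non-empty by flatness, hence integral. By Lemma \ref{L:free}, $\cX=\Pa(\cX_K,p)$. Finally, pass to a principal open subset of $\cX_K$ which is open in $V$.
\end{proof}

By a \emph{smooth connected group scheme} we mean a smooth separated group scheme of finite type over $\OO_K$ all of whose fibres are connected.

\begin{lemma}\label{L:points}
Let $\cG$ be a smooth connected group scheme. Every finite subset of $\cG$ lies in an affine open subscheme, and $\cG$ is a model of $(\cG_K,p)$ for a strongly stably dominated $p$.
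\end{lemma}
\begin{proof}
An affine open $\cU=\Spec R$ meeting the special fibre meets every fibre. By Lemma \ref{L:free} it is a chart for a type $p$. This type is determined by the local ring at the generic point of the special fibre, so it does not depend on $\cU$. It remains to prove the first assertion.

We may assume that the given points are closed in their fibres. Let $x$ be one of them, lying over $\mathfrak{q}$. The points $g$ of that fibre with $x\in g\cU$ form a non-empty open set. It contains the fibre of $D(f_x)$ for some $f_x\in R\setminus\mathfrak{q}R$. After dividing by a constant, $\val_p(f_x)=0$. By Hensel's lemma $D(\prod_xf_x)$ has a section $g$. Then $g\cU$ contains all the given points.
\end{proof}

\subsection{Models that are Group Schemes}
In this subsection $G$ is a connected algebraic group. A \emph{group model} of $(G,p)$ is a model of $(G,p)$ which is a group scheme with generic fibre $G$. The first lemma is a case of \cite[Proposition 5.2.3]{Hal}.

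\begin{lemma}\label{L:stab}
If $\cG$ is a group model of $(G,p)$, then $\cG(\OO)=\{g:gp=p\}$. This is a connected generically stable group with generic type $p$.
\end{lemma}
\begin{proof}
Translation by $g\in\cG(\OO)$ is an automorphism of $\cG_\OO$. It fixes the generic point of the special fibre, so it preserves the local ring there, and $gp=p$. Conversely, $p$ is concentrated on $\cG(\OO)$. So if $gp=p$ and $a\models p|Kg$, then $g=(ga)a^{-1}\in\cG(\OO)$.
\end{proof}

The next proof adapts a standard descent argument for birational group laws, cf.\ \cite[Section 5.1]{BLR}.

\begin{lemma}\label{L:extend}
Let $\cG$ be a group model of $(G,p)$ and $\cG'$ a separated group scheme over $\OO_K$. A homomorphism $f:G\to\cG'_K$ with $f(\cG(\OO))\subseteq\cG'(\OO)$ extends uniquely to a homomorphism $\cG\to\cG'$. In particular, $(G,p)$ has at most one group model.
\end{lemma}
\begin{proof}
Let $\Spec B'$ be an affine neighbourhood of the centre of $f_*p$. By Lemma \ref{L:model} there is an open chart $\cW=\Pa(U,p)\subseteq\cG$ with $f(U)\subseteq\Spec B'_K$. Then $f^*B'\subseteq K[U]^p$, so $f$ extends to $f_0:\cW\to\cG'$.

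The multiplication $\mu:\cW\times\cW\to\cG$ is flat and affine. It is surjective, because for every geometric point $g$ the open sets $\cW$ and $g\cW^{-1}$ meet in the irreducible fibre. On the generic fibre, the morphism $(x,y)\mapsto f_0(x)f_0(y)$ equals $f\circ\mu$. So its two pullbacks to the flat $\OO_K$-scheme $\cW^2\times_\cG\cW^2$ agree. By fpqc descent it comes from a morphism $\cG\to\cG'$. This morphism extends $f$, so it is a homomorphism and is unique.
\end{proof}

Let $\cX$ be smooth, separated, faithfully flat and finitely presented over a scheme $S$. A \emph{birational group law} on $\cX$ is an associative $S$-rational map $\cX^2\dashrightarrow\cX$ for which $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto(xy,y)$ induce isomorphisms between fibrewise dense open subschemes of $\cX^2$.

\begin{fact}\cite[Theorem 6.6/1]{BLR}\label{F:Weil}
Given a birational group law on $\cX$, there is a unique smooth separated finitely presented $S$-group scheme which shares with $\cX$ an open subscheme, fibrewise dense in both, and whose multiplication induces the given law.
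\end{fact}

Once a smooth chart is available, the following argument is that of \cite{Hal2}.

\begin{proposition}\label{P:definable}
Let $H\leq G$ be Zariski dense, definable, connected and generically stable, with generic type $p$. Then $(G,p)$ has a smooth group model $\cG$, and $\cG(\OO)=H$.
\end{proposition}
\begin{proof}
By Fact \ref{F:HHS} and Proposition \ref{P:smoothchart} there is a smooth chart $\cX=\Pa(U,p)$. We have $\cX^2=\Pa(U^2,p\otimes p)$. The automorphisms $(x,xy)$ and $(xy,y)$ of $G^2$ preserve $p\otimes p$, and each restricts to an isomorphism between two principal open subsets of $U^2$. The charts of these subsets are isomorphic, and are open and fibrewise dense in $\cX^2$. So we have a birational group law on $\cX$.

Let $\cG$ be given by Fact \ref{F:Weil}. Its fibres are connected, and $\cG_K=G$ by uniqueness over $K$. Its local ring at the generic point of the special fibre is $\OO_p$. Apply Lemmas \ref{L:points} and \ref{L:stab}.
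\end{proof}

\section{The Functor}\label{S:functor}

\subsection{The Largest Model of an Abelian Variety}
\begin{lemma}\label{L:A}
Every Abelian variety $A$ is the generic fibre of a unique smooth connected group scheme $\cA$ such that each generically stable type on $A$ is concentrated on a coset $c+\cA(\OO)$ with $c\in A(K)$. The group $\cA(\OO)$ contains all connected generically stable subgroups of $A$. The formation of $\cA$ is functorial for homomorphisms and commutes with products.
\end{lemma}
\begin{proof}
Let $N$ be the connected component of the kernel in Fact \ref{F:abelian}. It is definable and has finite index in that kernel. A generically stable type $q$, over any base, is orthogonal to $\Gamma$. So it is concentrated on a coset of $N$. If $q$ is the generic type of a connected group, that group consists of differences of realizations of $q$, so it lies in $N$. Thus $N$ is the largest connected generically stable subgroup, and in particular it is $K$-definable. If $q$ is $K$-definable then so is its coset, which therefore has a $K$-point.

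Since $A$ carries a Zariski dense generically stable type \cite[Section 4.1]{Hal}, $N$ is Zariski dense. Proposition \ref{P:definable} gives $\cA$ with $\cA(\OO)=N$. By maximality, $N$ is respected by homomorphisms and by products. The remaining assertions follow from Lemma \ref{L:extend}.
\end{proof}

\subsection{The Construction}
Every variety $V$ has an Albanese morphism $\pi:V\to A$. Each morphism from $V$ to an Abelian variety is uniquely of the form $\psi\circ\pi+c$, with $\psi$ a homomorphism and $c$ a constant \cite{Serre}. Albanese morphisms commute with products, because a morphism from a product to an Abelian variety is a sum of morphisms from the factors \cite[II.1, Theorem 3]{Lang}. If $V$ has some affine morphism to an Abelian variety, then $\pi$ is affine.

Let $(V,p)$ be stably pointed with $\pi$ affine. By Lemma \ref{L:A} we may translate $\pi$ so that $\pi_*p$ is concentrated on $\cA(\OO)$. Let $\eta\in\cA$ be its centre. We have affine morphisms to $\cA$ from $V$, from $\Spec\OO_p$ and from $\Spec K(V)$. Let $\cB$ be the intersection of the direct images of the first two structure sheaves inside the direct image of the third. This is a quasi-coherent algebra on $\cA$, and for every open $\cU\ni\eta$,
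\begin{equation}\label{E:B}
\cB(\cU)=\{f\text{ regular on }\pi^{-1}(\cU_K):\val_p(f)\geq 0\}.
\end{equation}
Define $\Phi(V,p)$ to be the relative spectrum of $\cB$ over $\cA$.

\begin{theorem}\label{T:functor}
On the stably pointed varieties that admit an affine morphism to an Abelian variety, $\Phi$ is a fully faithful functor to schemes over $\OO_K$ with residually dominant morphisms. It commutes with products, and $\Phi(V,p)$ is a model of $(V,p)$. In particular it has the maximum modulus principle with respect to $p$.
\end{theorem}
\begin{proof}
The scheme $\cV=\Phi(V,p)$ is affine over $\cA$, hence separated. By Lemma \ref{L:points}, finitely many affine opens $\cU\ni\eta$ cover $\cA$. By \eqref{E:B}, the preimage of $\cU$ in $\cV$ is the chart $\Pa(\pi^{-1}(\cU_K),p)$. So $\cV$ is a model.

Let $f:(V,p)\to(V',p')$ be a morphism, and write $\pi'\circ f=\psi\circ\pi+c$. Both $\pi'_*p'$ and $\psi_*\pi_*p$ are concentrated on $\cA'(\OO)$, so $c\in\cA'(\OO_K)$. By Lemma \ref{L:A}, $\psi+c$ extends to a morphism $\chi:\cA\to\cA'$, and $\chi(\eta)=\eta'$. By \eqref{E:B}, $f^*$ maps $\cB'(\cU')$ into $\cB(\chi^{-1}\cU')$ for every affine $\cU'\ni\eta'$. So $f$ extends to $\Phi(f):\cV\to\cV'$, necessarily uniquely. This proves that $\Phi$ is a faithful functor, and that it does not depend on the normalization of $\pi$.

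As $f^*:\OO_{p'}\to\OO_p$ is local, $\Phi(f)$ sends $\xi$ to $\xi'$. That is, it is residually dominant. Conversely, a residually dominant $\Theta:\cV\to\cV'$ gives a local $\OO_K$-homomorphism $\OO_{p'}\to\OO_p$. Every non-zero element of $\OO_{p'}$ is a constant times a unit, so this homomorphism is injective and preserves values. Hence $(\Theta_K)_*p=p'$ and $\Theta=\Phi(\Theta_K)$.

Finally, $\cV\times\cV'$ and $\Phi(V\times V',p\otimes p')$ are both affine over $\cA\times\cA'$. By Fact \ref{F:aff}(3) they agree over each product of affine opens $\cU\ni\eta$ and $\cU'\ni\eta'$, and these products cover.
\end{proof}

If $V$ is affine, \eqref{E:B} shows that $K[V]^p$ is the ring of global sections of $\Phi(V,p)$. If moreover $A=0$, as happens for affine algebraic groups, then $\Phi(V,p)=\Pa(V,p)$.

\subsection{Obstructions to Gluing}
Fix $0\neq t\in\m$. The one smooth curve omitted by Theorem \ref{T:functor} cannot be included in any construction of this kind.

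\begin{proposition}\label{P:P1}
Let $\cX$ be any $\OO_K$-scheme with $\cX_K=\mathbb{P}^1_K$ such that $p_\OO$ is concentrated on $\cX(\OO)$. Then some endomorphism of $(\mathbb{P}^1,p_\OO)$ does not extend to $\cX$. In particular, $\Pa$ has no extension to all stably pointed varieties that is compatible with generic fibres.
\end{proposition}
\begin{proof}
An affine neighbourhood of a centre of $p_\OO$ receives a morphism from a chart. Shrinking the chart, we get $j:\Spec\OO_K[z]_g\to\cX$, which is the inclusion on generic fibres, for some $g\notin\m[z]$. Choose $a\in\OO_K$ with $g(a)$ a unit, and put
\[f(z)=z+\frac{t}{z-a}.\]
A realization $c$ of $p_\OO$ satisfies $\res f(c)=\res c$, so $f_*p_\OO=p_\OO$.

Suppose that $f$ extends to $F:\cX\to\cX$. The elements of $a+\m$ are sections of $\Spec\OO_K[z]_g$ with a common closed point. Their images under $F\circ j$ thus lie in one affine open subscheme of $\cX$. So $f(a+\m)$ lies in an affine open subset of $\mathbb{P}^1_K$. But $f(a)=\infty$. Also, for each $b\in K$ the polynomial $w^2+(a-b)w+t$ has a root $w\in\m$, since the product of its roots is $t$, and then $f(a+w)=b$. So $f(a+\m)=\mathbb{P}^1(K)$, a contradiction.

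For the last assertion, an extension of $\Pa$ would send $\mathbb{A}^1\subseteq\mathbb{P}^1$ to a morphism $\mathbb{A}^1_{\OO_K}\to\cX$. So $p_\OO$ would be concentrated on $\cX(\OO)$.
\end{proof}

\begin{example}\label{E:open}
Let $\cV\subseteq\mathbb{A}^3_{\OO_K}$ be given by $xy=z(z-t)$. By Lemma \ref{L:free}, $\cV=\Pa(V,p)$ for the smooth surface $V=\cV_K$ and a type $p$. The morphism
\[\mathbb{A}^2_{\OO_K}\to\cV,\qquad(x,u)\mapsto(x,\,u(ux-t),\,ux),\]
is an open immersion on generic fibres, with inverse $u=z/x=y/(z-t)$. It is residually dominant, so it sends $p_\OO^2$ to $p$. On the special fibre it contracts the line $x=0$. Hence $\Pa$ does not preserve open immersions.
\end{example}

\subsection{Finiteness Conditions}
For affine $V$ let
\[C(p)=\{x\in V:\val(f(x))\geq 0\text{ for all }f\in K[V]^p\}.\]
This set is definable if $\Pa(V,p)$ is of finite type, or even if its set of $\OO$-points is iso-definable. The following shows that passing to an open subset in Proposition \ref{P:smoothchart} is necessary, even for finite generation.

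\begin{proposition}\label{P:notft}
Over every $K$ there is an affine stably pointed curve $(V,p)$, with $p$ strongly stably dominated, for which $C(p)$ is not definable. If $\Gamma_K$ is not archimedean, $V$ can be taken smooth.
\end{proposition}
\begin{proof}
Let $0\neq t\in\m$, $\tau=\val(t)$ and $I=\bigcap_Nt^N\OO$. Choose $s\in I\cap K$ and let $V$ be the curve
\[y^2+xy=x^3+s.\]
We can always take $s=0$. If $\Gamma_K$ is not archimedean, we can choose $t$ and $s$ with $s\neq0$, and then $V$ is smooth. Let $p$ say that $x$ is generic in $t\OO$ and that $y$ is the root of value $2\tau$; the other root has value $\tau$. This type is strongly stably dominated.

Under $x=z(z+1)$, $y=z^2(z+1)$, the monomials $x^iy^\epsilon\neq1$ with $\epsilon\in\{0,1\}$ become monic polynomials divisible by $z(z+1)$, one of each degree $\geq2$. So for $m\geq1$ there is a $\mathbb{Z}$-linear combination $G_m(x,y)$ of them which becomes $z^m(z+1)$, and $1,G_1,G_2,\dots$ is a basis of $K[V]$.

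Let $(x,y)\in V$ with $x\in t\OO\setminus I$, and put $z=y/x$. Then $z^2+z=x+s/x^2$. So $z\in\OO$ and
\[G_m(x,y)\equiv z^m(z+1)\pmod I.\]
At $p$, the residue of $G_m/t^m$ is therefore $\res(x/t)^m$. These residues and $1$ are linearly independent, so
\[K[V]^p=\OO_K\oplus\bigoplus_{m\geq1}\OO_K\,t^{-m}G_m.\]
As $G_m$ has no constant term, $C(p)$ contains all points of $V$ with $x,y\in I$. If $C(p)$ were definable, by compactness it would contain all points with $x,y\in t^N\OO$, for some $N\geq 1$. Take $x=t^N$ and $y=zx$, where $z$ is the root of $z^2+z=x+s/x^2$ with residue $-1$. Then $\val G_{N+1}(x,y)=\val(z+1)=N\tau$. So this point is not in $C(p)$, a contradiction.
\end{proof}

\section{Generically Stable Groups}\label{S:groups}

\subsection{The Group Scheme}
By Chevalley's theorem, a connected algebraic group is an extension of an Abelian variety by an affine group. So $\Phi$ applies to it.

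\begin{theorem}\label{T:group}
Let $G$ be a connected algebraic group over $K$, and $H$ a Zariski dense connected generically stable $\infty$-definable subgroup with generic type $p$. Then $\cG=\Phi(G,p)$ is the unique group model of $(G,p)$, and $\cG(\OO)=H$. Moreover:
\begin{enumerate}
\item for every separated group scheme $\cG'$ over $\OO_K$, each homomorphism $G\to\cG'_K$ sending $H$ into $\cG'(\OO)$ extends uniquely to $\cG\to\cG'$;
\item $H$ is definable if and only if $\cG$ is of finite type, if and only if $\cG$ is smooth.
\end{enumerate}
\end{theorem}
\begin{proof}
The Zariski closure of $p$ is $H$-invariant, so $(G,p)$ is stably pointed. Multiplication $(G^2,p\otimes p)\to(G,p)$ and inversion are morphisms of stably pointed varieties. By Theorem \ref{T:functor} they extend to $\cG^2\to\cG$ and $\cG\to\cG$.

For $a\models p|K$ we get $e=aa^{-1}\in\cG(\OO)$. Evaluation at $e$ thus maps the ring of some chart into $K\cap\OO=\OO_K$, which gives the unit section. The group axioms hold on the generic fibre, hence on $\cG$. Lemma \ref{L:stab} gives $\cG(\OO)=H$. Lemma \ref{L:extend} gives (1) and uniqueness.

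If $H$ is definable, $\cG$ is smooth by Proposition \ref{P:definable} and uniqueness. If $\cG$ is smooth it is of finite type, being quasi-compact. If it is of finite type then $\cG(\OO)$ is definable.
\end{proof}

Together with Lemmas \ref{L:points} and \ref{L:stab}, this gives a classification.

\begin{corollary}
The functor $\cG\mapsto(\cG_K,\cG(\OO))$ is an equivalence from smooth connected group schemes over $\OO_K$ to pairs $(G,H)$, where $G$ is a connected algebraic group and $H$ is a Zariski dense definable connected generically stable subgroup. Morphisms of pairs are homomorphisms $f:G\to G'$ with $f(H)\subseteq H'$.
\end{corollary}

\subsection{Approximation by Smooth Group Schemes}
Keep $G,H,p$ as in Theorem \ref{T:group}, and let $n=\dim G$. Normalize the Albanese morphism $\pi:G\to A$ by $\pi(e)=0$, so that it is a homomorphism. By Lemma \ref{L:A}, $H$ lies in $G_1=\pi^{-1}(\cA(\OO))$, so this $\pi$ may be used to construct $\Phi(G,p)$.

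For an affine open $\cW$ of $\cA$ or of $\cA_\OO$, let $G_\cW$ be the preimage of its generic fibre. This is an affine variety. For $Y\subseteq G_1$ put $Y_\cW=Y\cap\pi^{-1}(\cW(\OO))$.

\begin{definition}
A \emph{presentation} of $Y\subseteq G_1$ over an affine open $\cW\subseteq\cA$ is a finitely generated $\OO_K[\cW]$-subalgebra $B\subseteq K[G_\cW]$ with $B\otimes K=K[G_\cW]$ and $Y_\cW=(\Spec B)(\OO)$. We call $Y$ an \emph{affinoid} if the $\cW$ over which it has a presentation cover the special fibre of $\cA$.

Let $\partial Y$ be the set of global types $q$ with the following property. For some affine open $\cW\subseteq\cA_\OO$, the type $q$ is concentrated on $Y_\cW$, and there are $f_1,\dots,f_n\in\KK[G_\cW]$, taking values in $\OO$ on $Y_\cW$, with $(f_1,\dots,f_n)_*q=p_\OO^n$.
\end{definition}

Presentations can be base changed to $\OO$ and restricted to smaller affine opens. Affinoids are $K$-definable, and are closed under finite intersections and under inversion. Clearly $\partial(gY)=g\,\partial Y$ for $g\in G_1$. The set $\partial Y$ is a relative form of the Shilov boundary, cf.\ \cite[Section 2.4]{Ber}.

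\begin{lemma}\label{L:shilov}
Let $Y$ be a non-empty affinoid.
\begin{enumerate}
\item $\partial Y$ is a finite non-empty set of $K$-definable, Zariski dense, generically stable types.
\item Let $\cW\subseteq\cA_\OO$ be affine open and $f\in\KK[G_\cW]$. If $\val(f(y))<0$ for some $y\in Y_\cW$, then $\val_q(f)<0$ for some $q\in\partial Y$ concentrated on $Y_\cW$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work over $\OO$, and identify Zariski dense global types on $G$ with valuations of $\KK(G)$ extending $\val$. If $B$ is a finitely generated $\OO$-algebra with fraction field $\KK(G)$, every component of $\Spec(B\otimes k)$ has dimension $n$ \cite[Tag 0B2J]{Stacks}.

\begin{claim*}
Let $B$ be a presentation of $Y$ over $\cW$. A Zariski dense type $q$ concentrated on $Y_\cW$ is in $\partial Y$ if and only if its centre $z$ is a generic point of $\Spec(B\otimes k)$.
\end{claim*}
If $z$ is a generic point, take $f_1,\dots,f_n\in B$ that are algebraically independent in $k(z)$. They witness $q\in\partial Y$.

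Conversely, let $f_1,\dots,f_n$ witness $q\in\partial Y$. Intersecting the two affine opens, we may assume that they do so over $\cW$. If $z$ is not generic, some $\res(f_i)$ is transcendental over $k(z)$. Choose a valuation on the residue field of $\val_q$ which is trivial on $k(z)$ and negative at $\res(f_i)$, and compose it with $\val_q$. The result extends $\val$, is non-negative on $B$, and is negative at $f_i$. By model completeness, $\val(f_i)<0$ at some point of $Y_\cW$. This contradiction proves the claim.

(1) Finitely many presentations, all over $K$, cover $Y$, and at least one has a non-empty special fibre. Each generic point of such a fibre is the centre of some valuation, so $\partial Y\neq\emptyset$. For a given generic point, choose the $f_i$ above over $K$. Every type with that centre extends the Gauss valuation from $\KK(f_1,\dots,f_n)$ to the finite extension $\KK(G)$. So there are finitely many such types, and they are orthogonal to $\Gamma$. They are $K$-definable by \cite[Lemma 2.3.4]{HL}.

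(2) Shrinking $\cW$, we may assume that $Y$ has a presentation $B$ over it. Put $u=1/f$ and $C=B[u]$. Then $y$ is an $\OO$-point of $\Spec C$, and $u$ vanishes at its closed point $z$. Choose $0\neq c\in\OO$ with $cf\in B$. Then $c\in uC$.

Suppose that $u$ vanishes identically on no component of $\Spec(C\otimes k)$ through $z$. Complete it to a system of parameters $u,x_2,\dots,x_n\in C$ of the special fibre at $z$. The resulting morphism $\Spec C\to\Spec\OO[T_1,\dots,T_n]$ is quasi-finite at $z$, hence dominant by dimension. Its target is normal. By Zariski's main theorem and going-down, the prime $(T_1)$ lifts to a prime of $C$. That prime contains $u$ but not $c$, which is impossible.

So $u$ vanishes on some component. Let $q$ be centred at its generic point. Then $\val_q(f)<0$. The function field of this component is generated by the image of $B$, so the centre of $q$ on $\Spec B$ has dimension $n$. By the claim, $q\in\partial Y$.
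\end{proof}

\begin{lemma}\label{L:transporter}
Let $Y$ be an affinoid and $q$ a Zariski dense generically stable type concentrated on $G_1$. Then
\[T=\{g\in G_1:gq\text{ is concentrated on }Y\}\]
is an affinoid. The same holds with $qg$ in place of $gq$.
\end{lemma}
\begin{proof}
The two cases are symmetric. Let $z$ be a closed point of the special fibre of $\cA$. We find a presentation of $T$ near $z$.

Let $\eta$ be the centre of $\pi_*q$. Choose $\cW\ni z+\eta$ over which $Y$ has a presentation $B=\OO_K[\cW][f_1,\dots,f_r]$. Choose affine opens $\cU\ni z$ and $\cV\ni\eta$, and a function $\alpha$ on $\cU\times\cV$ with $\alpha(z,\eta)\neq0$, such that addition maps $D(\alpha)$ into $\cW$. Let $(e_l)$ be a basis of $R=K[G_\cV]^q$, a ring containing $\OO_K[\cV]$. Write $\alpha=\sum\alpha_l\otimes e_l$ with $\alpha_l\in\OO_K[\cU]$. Some $\alpha_l$ does not vanish at $z$, and we shrink $\cU$ to make it invertible. For large $N$ we can write
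\[\alpha^Nf_i(xy)=\sum_lw_{il}(x)e_l(y),\qquad w_{il}\in K[G_\cU].\]

Let $g\in\pi^{-1}(\cU(\OO))$ and $a\models q|Kg$. By Fact \ref{F:aff}(2), $\val(\alpha(g,a))=0$, so $\pi(ga)\in\cW(\OO)$. By the same fact, $ga\in Y$ if and only if $\val(w_{il}(g))\geq0$ for all $i,l$. Thus finitely many inequalities define $T_\cU$.

It remains to bound each $h\in K[G_\cU]$ on $T_\cU$. Let $\mathcal{Z}$ be the preimage of $\cU$ under
\[\Spec(B\otimes R)\to\cW\times\cV\to\cA,\]
where the last map is subtraction. It is affine, and $h(xy^{-1})$ is regular on $\mathcal{Z}_K$. So $c\,h(xy^{-1})$ is regular on $\mathcal{Z}$ for some $0\neq c\in\OO_K$. For $g\in T_\cU$ and $a$ as above, $(ga,a)\in\mathcal{Z}(\OO)$. Hence $\val(c\,h(g))\geq0$. The $w_{il}$, together with such multiples of finitely many generators of $K[G_\cU]$, generate a presentation of $T$ over $\cU$.
\end{proof}

For affine groups over a discrete valuation ring, the next result should be compared with the description of flat models as limits of N\'eron blow-ups in \cite{WW}.

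\begin{theorem}\label{T:limit}
The definable connected generically stable subgroups $H_i$ of $G$ that contain $H$ form a directed family with intersection $H$. If $p_i$ is the generic type of $H_i$, then
\[\Phi(G,p)=\varprojlim_i\Phi(G,p_i).\]
Each $\Phi(G,p_i)$ is smooth, and the transition maps are affine homomorphisms.
\end{theorem}
\begin{proof}
For the first assertion it suffices to find some $H_i$ inside a given $K$-definable set $X\supseteq H$.

The algebra $\cB$ defining $\Phi(G,p)$ is the directed union of its quasi-coherent subalgebras of finite type. The large ones have generic fibre $G$. So $H$ is a directed intersection of affinoids. By compactness, some affinoid $Y\supseteq H$ satisfies $Y^{-1}Y\subseteq X$. Put
\[Z=\{g\in G_1:pg\text{ is concentrated on }Y\}.\]
This is an affinoid by Lemma \ref{L:transporter}, and $e\in Z\subseteq Y^{-1}Y$. Since $ph=p$ for $h\in H$, we have $HZ=Z$.

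Let $M=\{g\in G_1:gZ\subseteq Z\}$. We claim that
\[M=\{g\in G_1:gq\text{ is concentrated on }Z\text{ for all }q\in\partial Z\}.\]
One inclusion is clear. For the other, let $y\in Z$ with $gy\notin Z$. Take a presentation $B$ of $Z$ over some $\cW$ with $\pi(gy)\in\cW(\OO)$, and take $f\in B$ with $\val(f(gy))<0$. Apply Lemma \ref{L:shilov}(2) to $f(gx)$ over $\cW-\pi(g)$. It gives $q\in\partial Z$ such that $gq$ lies over $\cW(\OO)$ and $\val_{gq}(f)<0$. So $gq$ is not concentrated on $Z$, as required.

By Lemmas \ref{L:shilov}(1) and \ref{L:transporter}, $M$ is an affinoid. So is the group $D=M\cap M^{-1}$, and $H\subseteq D\subseteq Z\subseteq X$. Translation by $D$ permutes $\partial D$, a non-empty set of $K$-definable generically stable types. These types are therefore generic, and $D$ is generically stable. By Fact \ref{F:HHS}, $D^0$ is definable of finite index. It contains $H$ because $H$ is connected. So $D^0$ is one of the $H_i$.

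The schemes $\Phi(G,p_i)$ are smooth and affine over $\cA$, and Theorem \ref{T:group}(1) gives the transition maps. By Lemma \ref{L:points}, $\cA$ is covered by affine opens $\cU$ containing the origin of the special fibre. Such a $\cU$ contains the centres of $\pi_*p$ and of all the $\pi_*p_i$, since these specialize to the origin. Now $K[G_\cU]^p$ consists of the functions with values in $\OO$ on $H_\cU$, and likewise for $p_i$ and $H_i$. By compactness, $K[G_\cU]^p=\bigcup_iK[G_\cU]^{p_i}$. This identifies the limit.
\end{proof}

\subsection{Several Components, and Descent}
\begin{corollary}
Let $H$ be any definable generically stable subgroup of an algebraic group, and $G$ its Zariski closure. There is a smooth separated group scheme $\cG$ of finite type over $\OO_K$ with $\cG_K=G$ and $\cG(\OO)=H$.
\end{corollary}
\begin{proof}
Let $\cG^0$ be the smooth group model attached to $H^0\leq G^0$. Let $h_1,\dots,h_r\in H(K)$ represent $H/H^0$. For $h\in G(K)$, let $S_h\subseteq\Spec\OO_K$ be the largest open set over which $h$ extends to a section of $\cG^0$.

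This section is closed in $\cG^0$. Indeed, a local ring of the closure of $h$ lies in $K$ and dominates a localization of $\OO_K$, so it equals that localization. By finite presentation, $h$ then extends over a neighbourhood of the corresponding prime.

Take copies $h_i\cG^0$ of $\cG^0$, with generic fibres $h_iG^0$. Glue the $i$-th and $j$-th copies over $S_{h_i^{-1}h_j}$, by translation by $h_i^{-1}h_j$. The cocycle condition holds because $S_h\cap S_{h'}\subseteq S_{hh'}$. The graphs of the gluing maps are closed, by the previous paragraph. We get a smooth separated scheme $\cG$ of finite type with $\cG_K=G$ and $\cG(\OO)=H$.

Conjugation by each $h_j$ extends to $\cG^0$ by Lemma \ref{L:extend}. So multiplication and inversion extend to the pieces. These extensions agree on overlaps and satisfy the group axioms, because they do so on the generic fibre.
\end{proof}

Finally, let $F$ be a perfect henselian defectless non-trivially valued field with perfect residue field, and let $K=F^{\mathrm{alg}}$. An $F$-definable generically stable type $p$ is \emph{strictly based on $F$} if $\Gamma_{F(c)}=\Gamma_F$ for $c\models p|F$.

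\begin{corollary}
Let $G$ be a connected algebraic group over $F$, and $H$ a Zariski dense $F$-definable connected generically stable subgroup with generic type $p$. Then $\Phi(G_K,p)$ descends to a smooth group scheme over $\OO_F$ with generic fibre $G$ if and only if $p$ is strictly based on $F$.
\end{corollary}
\begin{proof}
Suppose that it descends. As in Lemma \ref{L:free}, an affine open subscheme meeting the special fibre has a free coordinate ring, and $\val_p$ is the minimum of the values of the coefficients. So $p$ is strictly based on $F$.

Conversely, take a non-empty affine open $U_0\subseteq G$. By Proposition \ref{P:smoothchart} and Lemma \ref{L:model}, $\Pa(D(f),p)$ is smooth for some non-zero $f\in K[U_0]$. Replacing $f$ by the product of its conjugates, we may assume that $U=D(f)$ is defined over $F$. By \cite[Corollary 4.2.13]{Hal}, this chart is the base change of $\cX=\Spec F[U]^p$. So $\cX$ is smooth with geometrically integral fibres, and $F[U]^p$ is free.

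A basis of $F[U]^p$ satisfies the formula in Fact \ref{F:aff}(2). Hence $p\otimes p$ is strictly based on $F$, and $\cX^2=\Spec F[U^2]^{p\otimes p}$. The proof of Proposition \ref{P:definable} now gives a birational group law over $\OO_F$. By uniqueness in Fact \ref{F:Weil}, the resulting group scheme has generic fibre $G$ and base change $\Phi(G_K,p)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie, \emph{Publ. Math. IH\'ES} 28 (1966).

\bibitem{Hal} Y. Halevi, On stably pointed varieties and generically stable groups in ACVF, \emph{Ann. Pure Appl. Logic} 170 (2019), 180--217. Corrected version: arXiv:1611.05422.

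\bibitem{Cor} Y. Halevi, Corrigendum to ``On stably pointed varieties and generically stable groups in ACVF'', \emph{Ann. Pure Appl. Logic} 173 (2022).

\bibitem{Hal2} Y. Halevi, Models of Abelian varieties over valued fields, using model theory, arXiv:2303.15829.

\bibitem{HHS} M. Hils, E. Hrushovski and P. Simon, Definable equivariant retractions in non-archimedean geometry, preprint, 2021.

\bibitem{HL} E. Hrushovski and F. Loeser, \emph{Non-archimedean tame topology and stably dominated types}, Ann. of Math. Stud. 192, Princeton Univ. Press, 2016.

\bibitem{HRK} E. Hrushovski and S. Rideau-Kikuchi, Valued fields, metastable groups, \emph{Selecta Math. (N.S.)} 25 (2019), Paper No. 47. Corrected version: arXiv:1709.08801.

\bibitem{KW} S. Kaib and A. Werner, Abeloid varieties over higher rank valued fields: Raynaud uniformization and N\'eron models, arXiv:2610.01354.

\bibitem{KK} H. Knaf and F.-V. Kuhlmann, Abhyankar places admit local uniformization in any characteristic, \emph{Ann. Sci. \'Ecole Norm. Sup.} 38 (2005), 833--846.

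\bibitem{Kuh} F.-V. Kuhlmann, Elimination of ramification I: the generalized stability theorem, \emph{Trans. Amer. Math. Soc.} 362 (2010), 5697--5727.

\bibitem{Lang} S. Lang, \emph{Abelian varieties}, Interscience, 1959.

\bibitem{RG} M. Raynaud and L. Gruson, Crit\`eres de platitude et de projectivit\'e, \emph{Invent. Math.} 13 (1971), 1--89.

\bibitem{Serre} J.-P. Serre, Morphismes universels et vari\'et\'e d'Albanese, \emph{S\'eminaire Chevalley} 4 (1958--59), expos\'e 10.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem{WW} W.~C. Waterhouse and B. Weisfeiler, One-dimensional affine group schemes, \emph{J. Algebra} 66 (1980), 550--568.

\end{thebibliography}

\end{document}
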